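\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\numberwithin{equation}{section}

\begin{document}

\title{\sc A short proof of De Giorgi's conjecture for finite energy solutions in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of A. Farina's theorem that monotone, finite energy solutions of the Allen-Cahn equation in $\R^4$ are one-dimensional. It uses neither Savin's theorem nor an excess decay theorem. They are replaced by a single blow-up, performed at the centre and scale where the set of zeros is least flat, so that no Harnack inequality is needed for compactness. An appendix shows that the same argument leads to Savin's classification of local minimizers in dimension $N\le7$.
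\end{abstract}

\tableofcontents

\section{Finite energy solutions and the statement of the result}\label{sec:general}

This note concerns classical (hence smooth) solutions of
\begin{equation}\label{AC}
-\Delta u=u-u^3\qquad\text{in}\quad\R^N .
\end{equation}
We write $x=(x',x_N)$, $\nabla'=\nabla_{x'}$, and $B(x,R)$ for open balls. We set
\[
W(u)=\frac{(1-u^2)^2}{4},\qquad e_u=\frac{|\nabla u|^2}{2}+W(u),\qquad \E(u,\Omega)=\int_\Omega e_u .
\]
As in \cite{F}, a solution has {\it finite energy} if
\[
L_u:=\lim_{R\to\infty}R^{1-N}\E(u,B(0,R))<\infty
\]
(the limit always exists, see below). Let $g(t)=\tanh(t/\sqrt2)$. By a {\it 1D profile} we mean a function $g(\nu\cdot x+\alpha)$ with $|\nu|=1$ and $\alpha\in\R$.

We shall prove the following result, which is Theorem 10.3 of \cite{F}.

\begin{theorem}{\bf (De Giorgi's conjecture in $\R^4$, finite energy)}\label{main}

\noindent Let $u\in C^2(\R^4)$ be a finite energy solution of \eqref{AC} with $\partial u/\partial x_4>0$ everywhere. Then $u(x)=g(\nu\cdot x+\alpha)$, where $\alpha\in\R$, $|\nu|=1$ and $\nu_4>0$.
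\end{theorem}

\begin{remark}
The proof in \cite{F} classifies the limits of $u$ as $x_4\to\pm\infty$ and then invokes a theorem of A. Farina and E. Valdinoci \cite{FV}. Its hard part lies in O. Savin's improvement of flatness \cite{S}, on which \cite{FV} rests. Savin's proof needs a Harnack inequality for level sets, obtained from measure estimates for contact sets and a covering argument. The alternative proof by K. Wang \cite{Wang} needs a Lipschitz approximation of the level sets and the decay of the tilt-excess.

Section \ref{sec:flat} replaces all of this, and it is the new part of the present note. Apart from textbook elliptic theory, our proof quotes only the classical Theorems \ref{modica} and \ref{blowdown}, which the route through \cite{F,S} also requires. Everything else is proved here.
\end{remark}

Since $u$ is not assumed to be bounded, we start with the well-known Keller-Osserman argument.

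\begin{lemma}\label{bound}
Every solution of \eqref{AC} satisfies either $|u|<1$ or $u\equiv\pm1$.
\end{lemma}

\begin{proof}
In $B(0,R)$ the function $v=1+\sqrt{2N+8}\,R/(R^2-|x|^2)$ satisfies $\Delta v\le(v-1)^3$ and blows up at the boundary. At a positive maximum of $u-v$ we would have $\Delta u\le(v-1)^3<u^3-u$. Hence $u\le v$, and $R\to\infty$ gives $u\le1$. The same holds for $-u$, and the strong maximum principle concludes.
\end{proof}

\begin{theorem}{\bf (L. Modica \cite{M85,M89})}\label{modica}

\noindent If $u$ is a bounded solution of \eqref{AC}, then
\begin{itemize}
\item[i)] $|\nabla u|^2\le 2W(u)$, that is, $|\nabla u|^2\le e_u\le 2W(u)$;
\item[ii)] $R^{1-N}\E(u,B(x,R))$ is non-decreasing in $R$, for every $x\in\R^N$.
\end{itemize}
\end{theorem}

Because $B(x,R)\subset B(y,R+|x-y|)$, the quantity in ii) tends to $L_u$ for every centre. Thus
\begin{equation}\label{growth}
\E(u,B(x,R))\le L_uR^{N-1}\qquad\forall\,x\in\R^N,\ R>0 .
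\end{equation}

\section{Solutions with a flat set of zeros}\label{sec:flat}

In this section $N\ge2$ and $u$ is any non-constant solution of \eqref{AC}. We set
\[
Z=\{u=0\},\qquad d(x)=\operatorname{sign}(u(x))\operatorname{dist}(x,Z),\qquad z=g^{-1}(u).
\]
Since $(g')^2=2W(g)$ and $g''=g^3-g=-\sqrt2\,gg'$, item i) of Theorem \ref{modica} and equation \eqref{AC} become
\begin{equation}\label{eqz}
|\nabla z|\le1,\qquad -\Delta z=\sqrt2\,u\,(1-|\nabla z|^2).
\end{equation}
In particular, {\it $z$ is superharmonic where it is positive and subharmonic where it is negative.} We first show that $z$ is close to the signed distance $d$.

\begin{lemma}\label{dist}
The set $Z$ is not empty, and $|z-d|\le C(N)\sqrt{|d|}$ on $\R^N$.
\end{lemma}

\begin{proof}
Suppose that $u>0$ on $\overline{B(x,r)}$. Let $\phi$ be the first Dirichlet eigenfunction of this ball, with $\max\phi=\phi(x)=1$ and eigenvalue $\lambda/r^2$, $\lambda=\lambda(N)$. The quotient $u/\phi$ attains its minimum $m$ at an interior point $y$. There $\Delta(u-m\phi)\ge0$, which reads $1-u(y)^2\le\lambda/r^2$. Also $u(x)\ge m\ge u(y)$, so $1-u(x)^2\le\lambda/r^2$. The same applies to $-u$. As $|u|<1$, it follows that $Z\ne\emptyset$ and
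\begin{equation}\label{rough}
(1-u^2)\,d^2\le\lambda\qquad\text{on}\quad\R^N.
\end{equation}

By \eqref{eqz} we have $|z|\le|d|$, and $z,d$ have the same sign. So it suffices to bound $z(x)$ from below when $d(x)=\rho^2$ with $\rho>1$. Put $\kappa=1-1/\rho$ and let $y$ minimize
\[
z(y)+\kappa\sqrt{|y-x|^2+4N^2\rho^2}
\]
over the closed set $\{u\ge0\}$. If $u(y)>0$, then $|\nabla z(y)|\le\kappa$ and $-\Delta z(y)\le1/(2\rho)$, so \eqref{eqz} gives $u(y)\le1/2$. Hence in every case $d(y)\le2\sqrt\lambda$, by \eqref{rough}. Comparing the values at $x$ and $y$, we get
\[
z(x)+2N\rho\ \ge\ \kappa|y-x|\ \ge\ \kappa\,(d(x)-d(y))\ \ge\ d(x)-\rho-2\sqrt\lambda .\qedhere
\]
\end{proof}

\begin{defin}
For $a\in Z$ and $r>0$ let
\[
h(a,r)=\min_{|\nu|=1}\ \max_{|x|\le r}\,|d(a+x)-\nu\cdot x|,\qquad H(r)=\sup_{a\in Z}h(a,r).
\]
Clearly $H(r)\le2r$. We call $Z$ {\it uniformly flat} if $H(r)/r\to0$ as $r\to\infty$.
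\end{defin}

The heart of the paper is the following

\begin{theorem}{\bf (Self-improvement of uniform flatness)}\label{flat}

\noindent Assume that $Z$ is uniformly flat. Then there are a constant $C$ and a unit vector $\nu$ such that
\begin{itemize}
\item[i)] $H(r)\le C\sqrt r$ for every $r>0$;
\item[ii)] $|z(a+x)-\nu\cdot x|\le C\sqrt{|x|}$ for every $a\in Z$ and $x\in\R^N$.
\end{itemize}
\end{theorem}

\begin{remark}
The proof combines known devices. Getting compactness from the choice of a worst point and scale is the idea of L. Simon's proof of the Schauder estimates \cite{Simon} and of B. White's local regularity theorem \cite{White}. Superharmonicity of the distance function was used for minimal surfaces by L. Caffarelli and A. C\'ordoba \cite{CC93}. The use of $z$ as an approximate distance is classical, see \cite{BBS} and \cite[Appendix A]{Wang}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{flat}]
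Suppose that i) fails.

\medskip
\noindent{\it Step 1: the worst centre and scale.} The numbers
\[
M_k=\sup_{r>0}\frac{H(r)}{\sqrt r+r/k}\le 2k
\]
tend to infinity with $k$. Choose $a_k\in Z$ and $r_k>0$ with
\[
h_k:=h(a_k,r_k)\ge\tfrac12M_k\big(\sqrt{r_k}+r_k/k\big).
\]
Since $h_k\le2r_k$, we have $r_k\to\infty$. By this choice and uniform flatness,
\begin{equation}\label{small}
\sqrt{r_k}/h_k\to0,\qquad \delta_k:=h_k/r_k\to0 .
\end{equation}
Moreover, by the definition of $M_k$,
\begin{equation}\label{allscales}
H(sr_k)\le2h_k\max\{\sqrt s,s\}\qquad\forall\,s>0 .
\end{equation}

For each $k$ take coordinates in which $a_k=0$ and the minimum defining $h(a_k,r_k)$ is attained at $e_N$. Set
\[
Z_k=\frac{Z}{r_k},\qquad d_k(x)=\frac{d(r_kx)}{r_k},\qquad w_k(x)=\frac{d_k(x)-x_N}{\delta_k}.
\]
By \eqref{allscales}, for every $a\in Z_k$ and $s>0$ there is a vector $p_{a,s}$ such that
\begin{equation}\label{affine}
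|w_k(a+x)-w_k(a)-p_{a,s}\cdot x|\le2\max\{\sqrt s,s\}\qquad\text{for}\quad|x|\le s.
\end{equation}
Indeed, take $p_{a,s}=(\nu-e_N)/\delta_k$ with $\nu$ optimal for $h(r_ka,r_ks)$. We have $w_k(0)=0$, and we may take $p_{0,1}=0$.

\medskip
\noindent{\it Step 2: growth and H\"older bounds.} Comparing \eqref{affine} at the scales $s$ and $2s$ gives
\begin{equation}\label{dyadic}
|p_{a,2s}-p_{a,s}|\le6\max\{s^{-1/2},1\}.
\end{equation}
Hence $|p_{0,2^j}|\le6j$ for $j\ge0$, and \eqref{affine} yields
\begin{equation}\label{subquad}
|w_k(x)|\le C\big(1+|x|^{3/2}\big)\qquad\text{on}\quad\R^N,
\end{equation}
with an absolute constant $C$.

Fix $R\ge1$. Until the end of Step 3, constants may depend on $R$ but not on $k$. Let $a\in Z_k\cap B(0,2R)$. From \eqref{affine} and \eqref{subquad} we get $|p_{a,1}|\le C$, and then \eqref{dyadic} gives $|p_{a,2^{-j}}|\le C2^{j/2}$ for $j\ge0$. Using \eqref{affine} if $|a-b|\le1$ and \eqref{subquad} otherwise, we obtain
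\begin{equation}\label{holder}
|w_k(a)-w_k(b)|\le C|a-b|^{1/2}\qquad\forall\,a,b\in Z_k\cap B(0,2R).
\end{equation}

\medskip
\noindent{\it Step 3: compactness.} By \eqref{subquad}, $|d_k(x)-x_N|\le C\delta_k$ on $B(0,2R)$. Let $k$ be large and let $x\in B(0,R)$ with $d_k(x)\ge0$. Let $a$ be a point of $Z_k$ nearest to $x$; it lies in $B(0,2R)$ because $0\in Z_k$. Since $d_k(x',-R)<0$, there is also a point $b=(x',b_N)\in Z_k$ with $-R<b_N\le x_N$. Then
\[
x_N-a_N\le d_k(x)\le x_N-b_N,\qquad\text{that is,}\qquad w_k(a)\le w_k(x)\le w_k(b).
\]
If $d_k(x)<0$, we take $b$ above $x$, and these inequalities are reversed. In both cases
\[
|a_N|+|b_N|\le C\delta_k,\qquad |a'-x'|^2=d_k(x)^2-(x_N-a_N)^2\le C\delta_k .
\]
So $w_k(x)$ lies between the values of $w_k$ at two points of $Z_k$, both within $C\sqrt{\delta_k}$ of $(x',0)$. By \eqref{holder},
\[
|w_k(x)-w_k(y)|\le C|x'-y'|^{1/2}+C\delta_k^{1/4}\qquad\forall\,x,y\in B(0,R).
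\]
By the Ascoli-Arzel\`a theorem, a subsequence of $(w_k)$ converges locally uniformly on $\R^N$ to a continuous function $w$ {\it which does not depend on $x_N$}.

\medskip
\noindent{\it Step 4: the limit is linear.} Let $z_k(x)=z(r_kx)/r_k$. By Lemma \ref{dist} and \eqref{small},
\[
\Big|\frac{z_k(x)-x_N}{\delta_k}-w_k(x)\Big|\le C\,\frac{\sqrt{r_k|x|}}{h_k}\longrightarrow0 ,
\]
so $(z_k-x_N)/\delta_k\to w$ and $z_k\to x_N$ locally uniformly. Near any compact subset of $\{x_N>0\}$, the function $z_k$ is therefore positive for large $k$, hence superharmonic by \eqref{eqz}. Thus $w$ is superharmonic in $\{x_N>0\}$. In the same way, $w$ is subharmonic in $\{x_N<0\}$. Being independent of $x_N$, $w$ is harmonic in $\R^N$. By \eqref{subquad}, $w(0)=0$ and Liouville's theorem, $w(x)=p\cdot x$ with $p_N=0$.

Since $p\perp e_N$, the vector $e_N+\delta_kp$ is within $O(\delta_k^2)$ of a unit vector. Using this unit vector in the definition of $h(a_k,r_k)$, we find
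\[
\delta_k=\frac{h(a_k,r_k)}{r_k}\le\delta_k\max_{|x|\le1}|w_k(x)-p\cdot x|+O(\delta_k^2)=o(\delta_k).
\]
This contradiction proves i).

\medskip
To prove ii), fix $a\in Z$ and let $\nu_j$ be optimal for $h(a,2^j)$, $j\in\mathbb Z$. By i), $|\nu_{j+1}-\nu_j|\le C2^{-j/2}$. So $\nu_j$ converges to a unit vector $\nu$ as $j\to+\infty$, and $|\nu_j-\nu|\le C2^{-j/2}$. Choosing $j$ with $2^{j-1}<|x|\le2^j$ gives $|d(a+x)-\nu\cdot x|\le C\sqrt{|x|}$, with $C$ independent of $a$. As $|d(a+x)|\le|x|$, Lemma \ref{dist} allows us to replace $d$ by $z$. Finally $\nu\cdot x=\lim_{t\to\infty}z(tx)/t$, so $\nu$ does not depend on $a$.
\end{proof}

A Caccioppoli inequality of Allard type (cf. \cite{Wang}) turns ii) into a bound for the derivatives orthogonal to $\nu$.

\begin{corollary}\label{tilt}
Assume that $u$ has finite energy and that $Z$ is uniformly flat. In coordinates where $\nu=e_N$,
\[
\int_{B(a,R)}|\nabla'u|^2\le CR^{N-2}\qquad\forall\,a\in Z,\ R>0 .
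\]
\end{corollary}

\begin{proof}
We may take $a=0$. By \eqref{AC}, the symmetric matrix field
\begin{equation}\label{T}
T=e_uI-\nabla u\otimes\nabla u
\end{equation}
is divergence free. Since $|\nabla u|^2\le e_u$, we have $0\le T\le e_uI$ and $T_{NN}\ge|\nabla'u|^2$. Let $\eta\in C_c^1(B(0,2R))$ satisfy $\eta=1$ on $B(0,R)$ and $|\nabla\eta|\le2/R$. Testing $\operatorname{div}(Te_N)=0$ with $x_N\eta^2$ and using the Cauchy-Schwarz inequality for $T$, we get
\[
\int\eta^2T_{NN}=-2\int x_N\eta\,Te_N\cdot\nabla\eta\le2\Big(\int\eta^2T_{NN}\Big)^{1/2}\Big(\int x_N^2e_u|\nabla\eta|^2\Big)^{1/2}.
\]
On $B(0,2R)$ we have $x_N^2\le2z^2+CR$ by Theorem \ref{flat}, and $z^2e_u\le z^2g'(z)^2\le C$. Hence, by \eqref{growth},
\[
\int_{B(0,R)}|\nabla'u|^2\le\frac{C}{R^2}\int_{B(0,2R)}(1+Re_u)\le CR^{N-2}.\qedhere
\]
\end{proof}

\section{Local minimizers}\label{sec:min}

A solution $u$ is a {\it local minimizer} if $\E(u,B)\le\E(u+\varphi,B)$ for every ball $B$ and every $\varphi\in C_c^1(B)$. We recall two classical facts. Item i) is due to L. Modica \cite{M79}, and the uniform convergence in it to L. Caffarelli and A. C\'ordoba \cite{CC95}. Item ii) is the Bernstein theorem of F. Almgren \cite{Alm} ($N=4$) and J. Simons \cite{Simons}; see \cite[Chapter 17]{Giusti}. Here $\partial E$ is the support of the perimeter measure of $E$.

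\begin{theorem}{\bf (Blow-down of local minimizers)}\label{blowdown}
\begin{itemize}
\item[i)] Let $v_k:\R^N\to[-1,1]$ be local minimizers and let $r_k\to\infty$. Then there is a set $E$, locally minimizing the perimeter in $\R^N$, such that a subsequence of $v_k(r_k\,\cdot)$ converges to ${\bf 1}_E-{\bf 1}_{\R^N\setminus E}$ in $L^1_{loc}(\R^N)$ and locally uniformly in $\R^N\setminus\partial E$.
\item[ii)] If $N\le7$, a set $E$ which locally minimizes the perimeter in $\R^N$ and has $\partial E\ne\emptyset$ is a half-space.
\end{itemize}
\end{theorem}

We apply this theorem with moving centres.

\begin{corollary}\label{minflat}
If $2\le N\le7$, the set of zeros of a non-constant local minimizer $u$ is uniformly flat.
\end{corollary}

\begin{proof}
Let $a_k\in Z$ and $r_k\to\infty$. It suffices to show that $h(a_k,r_k)/r_k\to0$ along a subsequence. Apply Theorem \ref{blowdown} to $v_k=u(a_k+\cdot)$. The functions $u_k=v_k(r_k\,\cdot)$ vanish at the origin, so $0\in\partial E$ and, after a rotation, $E=\{x_N>0\}$.

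Given $\varepsilon\in(0,1)$, for large $k$ we have $x_Nu_k(x)>0$ whenever $|x|\le2$ and $|x_N|\ge\varepsilon$. Let $|x|\le1$ and, say, $u_k(x)\ge0$. Any zero of $u_k$ nearest to $x$ has height less than $\varepsilon$, and there is a zero on the segment joining $x$ to $(x',-\varepsilon)$. So the distance from $x$ to $\{u_k=0\}$ lies between $x_N-\varepsilon$ and $x_N+\varepsilon$. The case $u_k(x)\le0$ is symmetric. Thus $h(a_k,r_k)\le\varepsilon r_k$.
\end{proof}

\section{Stable solutions}\label{sec:stable}

A solution $v$ is {\it stable} if the bilinear form
\[
Q(\varphi,\psi)=\int\nabla\varphi\cdot\nabla\psi+(3v^2-1)\varphi\psi
\]
is non-negative on compactly supported Lipschitz functions. The two results of this section are known: they are variants of the Liouville argument of \cite{BCN,GG,AC}. We include their proofs.

\begin{lemma}\label{liouville}
Let $v$ be a stable solution in $\R^N$, let $\tau\perp\nabla v(0)$ and put $f=\tau\cdot\nabla v$. If $\int_{B(0,R)}f^2\le CR^2$ for all $R\ge1$, then $f\equiv0$.
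\end{lemma}

\begin{proof}
Let $\eta_k=\min\{1,(2-k^{-1}\log_2|x|)^+\}$, which equals $1$ on $B(0,2^k)$. Testing the equation $\Delta f=(3v^2-1)f$ with $f^+\eta_k^2$ gives
\[
Q(f^+\eta_k,f^+\eta_k)=\int(f^+)^2|\nabla\eta_k|^2\le C/k,
\]
since each of the $k$ dyadic annuli between the radii $2^k$ and $4^k$ contributes at most $C/k^2$. By the Cauchy-Schwarz inequality for $Q$,
\[
Q(f^+,\varphi)=\lim_{k\to\infty}Q(f^+\eta_k,\varphi)=0\qquad\forall\,\varphi\in C_c^\infty(\R^N).
\]
So $f^+$ is a non-negative solution of the same linear equation as $f$. It vanishes at the origin, hence everywhere, by the strong maximum principle. The same applies to $-f$.
\end{proof}

\begin{corollary}\label{cylinder}
Let $v$ be a stable, finite energy solution in $\R^4$ which is constant along some direction. Then $v\equiv\pm1$ or $v$ is a 1D profile.
\end{corollary}

\begin{proof}
After a rotation, $v=v(x')$ with $x'\in\R^3$. Test functions $\varphi(x')\psi(x_4/R)$ with $R\to\infty$ show that $v$ is stable in $\R^3$. By \eqref{growth} and Fubini's theorem, $\int_{|x'|<R}e_v\,dx'\le CR^2$. By Lemma \ref{liouville} in $\R^3$, $v$ is constant along every direction orthogonal to $\nabla v(0)$. So $v=V(\nu\cdot x)$ for a unit vector $\nu$.

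Again by \eqref{growth}, $(V')^2/2+W(V)$ is integrable on $\R$. Therefore the first integral $(V')^2/2-W(V)$, which is constant, equals zero. Unless $V\equiv\pm1$, we have $|V|<1$, and so $|(g^{-1}\circ V)'|\equiv1$.
\end{proof}

\section{Monotone solutions}\label{sec:monotone}

E. De Giorgi \cite{DG} asked whether bounded solutions with $\partial u/\partial x_N>0$ are 1D profiles when $N\le8$. This was proved in \cite{GG} for $N=2$, in \cite{AC} for $N=3$, and in \cite{S} for $N\le8$ when $u\to\pm1$ as $x_N\to\pm\infty$. The manuscript \cite{F} is dated 2016. Several recent preprints contain results stronger than Theorem \ref{main}, with much longer proofs:
\begin{itemize}
\item stable, finite energy solutions are classified in \cite{FS} for $N=4$ and in \cite{L2} for $N\le7$;
\item stable solutions in $\R^3$ are classified without any energy bound in \cite{CFFFS,L1}; together with Savin's theorem, this gives De Giorgi's conjecture in $\R^4$;
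\item a proof of the whole conjecture is presented in \cite{O}.
\end{itemize}

The first two steps below follow the usual reduction to local minimizers \cite{AAC,JM,FV,F}. The proof of minimality by sliding is an idea of L. Caffarelli, see \cite[Section 2.1]{CP}. The third step takes the place of Savin's theorem.

\begin{proof}[Proof of Theorem \ref{main}]
{\it Step 1: the limits.} By Lemma \ref{bound}, $|u|<1$. The function $u_4=\partial u/\partial x_4$ is a positive solution of the linearized equation, so $Q(\varphi,\varphi)=\int u_4^2\,|\nabla(\varphi/u_4)|^2$ and $u$ is stable. By monotonicity and elliptic estimates, $u(\cdot+se_4)$ converges in $C^2_{loc}$ to solutions $\overline u$ and $\underline u$ as $s\to+\infty$ and $s\to-\infty$, and $\underline u<u<\overline u$. These limits are stable and independent of $x_4$, and they have finite energy by \eqref{growth}. By Corollary \ref{cylinder}, $\overline u$ is $1$ or a 1D profile, and $\underline u$ is $-1$ or a 1D profile.

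\medskip
\noindent{\it Step 2: $u$ is a local minimizer.} Let $B$ be a ball and let $v$ minimize $\E(\cdot,B)$ in $u+H^1_0(B)$. By truncation we may assume $|v|\le1$. Then $v\in C^2(\overline B)$ solves the equation in $B$, and $|v|<1$ on $\overline B$ by the strong maximum principle. We show that $v=u$, using the following sliding principle.

{\it Let $(U_s)_{s\ge0}$ be a continuous family of solutions such that $U_s>v$ on $\partial B$ for all $s>0$, and $U_s>v$ on $\overline B$ for all large $s$. Then $U_0\ge v$ in $B$.}

Indeed, otherwise some $U_s$ with $s>0$ would touch $v$ from above at an interior point, against the strong maximum principle.

We first claim that $v<\overline u$ on $\overline B$. This is clear if $\overline u\equiv1$. If $\overline u=g(\nu\cdot x+\alpha)$, the family $U_s=g(\nu\cdot x+\alpha+s)$ gives $v\le\overline u$. The inequality is strict by the strong maximum principle, because $v=u<\overline u$ on $\partial B$.

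By the claim, the principle applies to $U_s=u(\cdot+se_4)$, and it gives $v\le u$. Symmetrically, using $\underline u$, we get $v\ge u$.

\medskip
\noindent{\it Step 3: conclusion.} By Corollary \ref{minflat}, the set of zeros of $u$ is uniformly flat. Since $N-2=2$, Corollary \ref{tilt} provides a unit vector $\nu$ such that
\[
\int_{B(0,R)}(\tau\cdot\nabla u)^2\le CR^2\qquad\text{for all $R\ge1$ and all unit vectors $\tau\perp\nu$.}
\]
Choose a unit vector $\tau$ orthogonal to both $\nu$ and $\nabla u(0)$. By Lemma \ref{liouville}, $u$ is constant along $\tau$. By Corollary \ref{cylinder}, $u$ is a 1D profile. Its direction has positive fourth component because $u_4>0$.
\end{proof}

\appendix

\section{Flat sets of zeros: the higher-dimensional case}

This appendix is not needed for Theorem \ref{main}. It quotes one more result, Gibbons' conjecture, proved in \cite{F99,BBG,BHM}: {\it a bounded solution of \eqref{AC} which tends to $\pm1$ as $x_N\to\pm\infty$, uniformly in $x'$, equals $g(x_N+\alpha)$ for some $\alpha\in\R$.}

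\begin{theorem}\label{anyN}
Let $N\ge2$ and let $u$ be a non-constant, finite energy solution whose set of zeros is uniformly flat. Then $u$ is a 1D profile.
\end{theorem}

\begin{remark}
Local minimizers have finite energy, by comparison in $B(0,R)$ with a function equal to $1$ on $B(0,R-1)$. So Theorem \ref{anyN} and Corollary \ref{minflat} recover Savin's theorem that non-constant local minimizers are 1D profiles for $N\le7$. We do not recover the local regularity theorems of \cite{S,Wang}, since we use flatness at all centres and all large scales.
\end{remark}

\begin{proof}[Proof of Theorem \ref{anyN}]
Take $\nu=e_N$ in Theorem \ref{flat}. It suffices to show that $x_N$ is bounded on $Z$. Indeed, Theorem \ref{flat} then gives $u>0$ above a slab containing $Z$ and $u<0$ below it, and \eqref{rough} gives the uniform limits.

Let $\chi\ge0$ be a smooth radial function on $\R^{N-1}$, supported in $\{|x'|<1\}$ and equal to $1$ on $\{|x'|\le1/2\}$. For $a\in Z$ and $R\ge1$ put
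\[
\chi_R=R^{1-N}\chi(\cdot/R),\qquad I(a,R)=\int(x_N-a_N)\,\chi_R(x'-a')\,e_u\,dx .
\]
We claim that $|I(a,2^j)|\le C$, uniformly in $a\in Z$ and $j\ge0$. We may take $a=0$. By Theorem \ref{flat}, if $|x'|\le2R$ and $|x_N|\ge C\sqrt R$, then $|z|\ge|x_N|/2$, and so $e_u\le g'(z)^2\le8e^{-|x_N|}$. Together with \eqref{growth} and Corollary \ref{tilt}, this gives
\begin{equation}\label{moments}
\int_{|x'|<2R}|x_N|\,e_u\le CR^{N-1/2},\qquad\int_{|x'|<2R}|x_N|\,|\nabla'u|^2\le CR^{N-3/2}.
\end{equation}
The function $\chi_{2R}-\chi_R$ is radial with zero integral. Hence it equals $\Delta\psi$ for a smooth $\psi(x')$ supported in $\{|x'|\le2R\}$, and $|D^2\psi|\le CR^{1-N}$ by scaling. Test $\operatorname{div}T=0$, with $T$ as in \eqref{T}, against the vector field $(x_N\nabla'\psi,-\psi)$; the exponential decay allows this. The terms containing $T_{iN}$, $i<N$, cancel, and we are left with
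\[
I(0,2R)-I(0,R)=\int x_N\,e_u\,\Delta\psi=\int x_N\,D^2\psi(\nabla'u,\nabla'u)=O(R^{-1/2}).
\]
Since $|I(0,1)|\le C$ by \eqref{moments}, summing over dyadic $R$ proves the claim.

Now fix $a,b\in Z$ and let $R=2^j\to\infty$. As $|\nabla\chi_R|\le CR^{-N}$, the first bound in \eqref{moments} gives
\[
I(a,R)-I(b,R)=(b_N-a_N)\int\chi_R(x'-b')\,e_u+O\big(|a-b|R^{-1/2}\big).
\]
The last integral is at least $R^{1-N}\E(u,B(b,R/2))$. This tends to $2^{1-N}L_u$, which is positive by item ii) of Theorem \ref{modica}. Hence $|a_N-b_N|\le C$, with $C$ independent of $a$ and $b$.
\end{proof}

\end{document}
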